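\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spe}{sp}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\title[Negative curves on ruled surfaces]{Negative curves on blow-ups of irrational ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

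\begin{document}
\begin{abstract}
Hanumanthu, Jacob, Suhas, and Singh conjectured a description of the
negative curves on a ruled surface blown up at very general points.
We show that it fails on every elliptic ruled surface of invariant
$e>0$ as soon as $e+1$ points are blown up. For a very general ruled
surface of genus $g\geq2$ and any given invariant $e\geq0$, we prove
the predicted nefness criterion for any number of points whose
multiplicities take at most $g-1$ distinct nonzero values. On these
surfaces this proves the conjecture for fewer than $g$ points and
computes all multipoint Seshadri constants at very general points.
For $g\geq3$, irrational one-point Seshadri constants appear exactly
when at least $e$ points have been blown up.
\end{abstract}
\maketitle

\section*{Introduction}
The $(-1)$-curves conjecture predicts that, on a blow-up of $\PP^2$ at
very general points, every irreducible curve of negative
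self-intersection is a smooth rational curve of square $-1$. Over a
base of positive genus, the rational curves on a blown-up ruled surface
lie in the fibers. The analogous prediction would therefore cut out the
nef cone by finitely many linear inequalities and one quadratic
inequality.

Hanumanthu, Jacob, Suhas, and Singh formulated it as follows
\cite[Conjecture~2.1]{HJSS}: if a ruled surface $S$ is blown up at $r$
very general points, every negative curve is a $(-1)$-curve, the strict
transform of a curve of nonpositive square on $S$, or the strict
transform of the minimal section. We call this the HJSS conjecture.
Assuming it, they obtain irrational one-point Seshadri constants for
infinitely many $r$. The conjecture is elementary when $r$ is at most
the invariant $e$ of $S$, and Jacob, Khan, and Sebastian proved it for
Hirzebruch surfaces when $r\leq e+4$ \cite{JKS}. Fuentes Garc\'ia
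computed the one-point Seshadri constants on $S$ itself when $e>0$ or
the base is elliptic \cite{Fuentes}. For an elliptic base and $e\leq0$,
negative curves outside the fibers of a one-point blow-up already occur
in his work and in that of Cascini and Panov \cite{CasciniPanov}.

For equal multiplicities, OpenAI proved Nagata's conjecture
\cite{OpenAINagata} and the maximality of the $r$-point Seshadri
constant of any polarized surface for large $r$ \cite{OpenAISurfaces}.
Bruce gave the threshold $r\geq4q^2A^2$, where $qA$ is very ample and
does not embed the surface as a plane \cite{Bruce}; see also
\cite{Ito}. In Tevelev's account \cite{Tevelev}, the proof of Nagata's
conjecture degenerates an elliptic ruled surface to a toric surface.
The limit depends on one real parameter, for which an explicit value
solves the interpolation problem.

We use the analogous degeneration in genus $g$, where the limit depends
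on $g$ real parameters, and we replace the explicit choice by a
topological argument. Each curve obstructs nefness on an open set of
parameters of bounded diameter. If these sets covered $\RR^g$,
Lebesgue's covering theorem would give $g+1$ obstructing curves on a
single limit surface, and the Hodge index theorem does not leave room
for so many. Regions of parameters on which a fixed curve stays
negative were studied for toric surfaces by Gonz\'alez-Anaya,
Gonz\'alez, and Karu \cite{GGK}.

We work over $\CC$, and a very general member of an irreducible family
is one that avoids countably many proper subvarieties of the base. Let
$\pi\colon S\to B$ be a geometrically ruled surface over a smooth
projective curve of genus $g$, with a section $\Sigma$ of square
$-e\leq0$. Let $N$ be the dual of the normal bundle of $\Sigma$, a line
bundle of degree $e$ on $B$. Let $X_r$ be the blow-up of $S$ at very
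general points $p_1,\ldots,p_r$. Its N\'eron--Severi group has a basis
formed by the pullbacks $H,F$ of $\Sigma$ and of a fiber, and by the
exceptional curves $E_i$. A \emph{negative curve} is an irreducible
curve of negative square.

\begin{maintheorem}\label{thm:nef}
Let $g\geq2$, $e\geq0$, and $r\geq1$, and assume that the pair $(B,N)$
is very general. Let $L=aH+bF-\sum m_iE_i$ be a real class on $X_r$
such that the $m_i$ take at most $g-1$ distinct nonzero values. Then
$L$ is nef if and only if
\begin{equation}\label{eq:conditions}
0\leq m_i\leq a\quad(1\leq i\leq r),\qquad b\geq ae,\qquad L^2\geq0.
\end{equation}
Any negative curve other than $\Sigma$ and the fiber components has at
least $g$ distinct nonzero multiplicities at the points $p_i$. In
particular, the HJSS conjecture holds for $r\leq g-1$.
\end{maintheorem}

No generality is required of the extension defining $S$, so the theorem
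covers the decomposable surface $\PP(\OO_B\oplus N)$. For an ample
class $A$, let $\eps(A;p_1,\ldots,p_r)$ be the largest $c$ for which
$A-c\sum E_i$ is nef on the blow-up. For the surfaces of
Theorem~\ref{thm:nef}, the next result gives the exact threshold for
maximality. When $g\geq3$ it also makes the irrationality theorem of
\cite{HJSS} unconditional, with the least possible number of points.

\begin{maintheorem}\label{thm:seshadri}
Let $g\geq2$ and $e\geq0$, and assume that $(B,N)$ is very general.
\begin{enumerate}
\item For every ample divisor $A$ on $S$ and every $r\geq1$,
\[
\eps(A;p_1,\ldots,p_r)=\min\bigl\{A\cdot F,\ \sqrt{A^2/r}\,\bigr\}.
\]
\item If $g\geq3$, then $X_r$ carries an ample divisor with irrational
Seshadri constant at a very general point if and only if $r\geq e$.
\end{enumerate}
\end{maintheorem}

In genus one the conjecture fails at the first value of $r$ beyond the
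elementary range.

\begin{maintheorem}\label{thm:elliptic}
Let $S$ be any ruled surface with $g=1$ and $e>0$. The HJSS conjecture
holds for $X_r$ if and only if $r\leq e$. For $r\geq e+1$, the surface
$X_r$ contains infinitely many nonrational negative curves whose images
in $S$ have positive square.
\end{maintheorem}

The conjecture is thus false as stated. We do not decide whether it
holds for all multiplicities when $g\geq2$ and $r>\max\{e,g-1\}$.
Section~\ref{sec:one} constructs the limit surfaces and carries out the
covering argument. Section~\ref{sec:two} derives the Seshadri
constants, and Section~\ref{sec:three} treats the elliptic case.

\section{Proof of Theorem~\ref{thm:nef}}\label{sec:one}
We degenerate $B$ to a rational curve with $g$ nodes. The different
ways of degenerating $N$ give limit surfaces indexed by $\QQ^g$, and we
follow each curve through all of them.

\subsection{Divisors on a degenerating curve}
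Fix distinct points $x_0,u_1,v_1,\ldots,u_g,v_g$ of $\PP^1$, and let
$U$ be their complement. For $\omega\in\RR^g$ put
\[
N_\omega=e\,x_0+\sum_{k=1}^g\omega_k(u_k-v_k).
\]
We write $D(x)$ for the coefficient of a point $x$ in a divisor $D$.
The symbol $\|\cdot\|$ denotes the sum of the absolute values of the
coefficients of a divisor or a vector. Thus
$\|N_\omega-N_{\omega'}\|=2\|\omega-\omega'\|$.

Let $B_0$ be obtained from $\PP^1$ by identifying each $u_k$ with
$v_k$. Choose a projective smoothing $\mathcal B$ of $B_0$ over
$\CC[[t]]$ with formal equation $xy=t$ at every node. Let $K$ be the
field of Puiseux series in $t$, and let $B_K$ be the geometric generic
fiber, a smooth curve of genus $g$.

The base change $\mathcal B_n$ of $\mathcal B$ to $\CC[[t^{1/n}]]$ has
only $A_{n-1}$ singularities, so it is normal and $\QQ$-factorial. A
divisor $D$ on $B_K$ is defined over $\CC((t^{1/n}))$ for some $n$. Let
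$\spe(D)$ be the pullback of its closure along
$\PP^1\to B_0\subset\mathcal B_n$. This $\QQ$-divisor does not depend
on $n$. The map $\spe$ is additive and preserves degrees and
effectivity.

Since $B_0$ is integral, for each nonzero $f\in K(B_K)$ there is a
unique $w(f)\in\QQ$ such that $t^{-w(f)}f$ restricts to a nonzero
rational function $\bar f$ on $B_0$. The divisor of $t^{-w(f)}f$ on
$\mathcal B_n$ is the closure of $\dv f$. Hence
\begin{equation}\label{eq:principal}
\spe(\dv f)=\dv\bar f.
\end{equation}

\begin{lemma}\label{lem:weights}
For every $\omega\in\QQ^g$ there is a divisor $N$ of degree $e$ on
$B_K$ with $\spe(N)=N_\omega$, all of whose points specialize to $x_0$
or to a node.
\end{lemma}

\begin{proof}
Let $p,q$ be positive integers and put $\tau=t^{1/(p+q)}$. Near the
$k$-th node, $\mathcal B_{p+q}$ has equation $xy=\tau^{p+q}$; say that
the branch $y=0$ of $B_0$ corresponds to $u_k$. The divisor of
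$x^q-y^p$ is the sum of the $p+q$ sections
\[
(x,y)=(\zeta\tau^p,\zeta^{-1}\tau^q),\qquad\zeta^{p+q}=1,
\]
and its pullback to $\PP^1$ is $qu_k+pv_k$. The formal automorphisms
$(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ permute these sections transitively
and preserve both branches. Each section therefore has specialization
$(qu_k+pv_k)/(p+q)$. Integer multiples of differences of such points
give every rational multiple of $u_k-v_k$. Sum over $k$, and add $e$
times a point specializing to $x_0$.
\end{proof}

\subsection{The limit surfaces}
For a divisor $N$ on a smooth projective curve, let $S(N)$ be the
projective completion of the total space of $\OO(N)$. Write $\Sigma$
for the section at infinity and $\Sigma_0$ for the zero section. The
rational section $1$ of $\OO(N)$ defines a fiber coordinate $z$ with
$\dv z=\Sigma_0-\Sigma-\pi^*N$. If the $f_j$ are rational functions on
the curve, the coefficient of $\pi^*x$ in the divisor of
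$P=\sum f_jz^j\ne0$ is
\begin{equation}\label{eq:gauss}
\min_j\bigl(\ord_xf_j-jN(x)\bigr).
\end{equation}

For $\omega\in\QQ^g$, choose a finite Galois cover
$\varphi\colon B'\to\PP^1$ such that $\varphi^*N_\omega$ is integral.
The Galois group acts on $S(\varphi^*N_\omega)$, fixing the function
$z$. Let $S_\omega$ be the quotient. It is a normal $\QQ$-factorial
projective surface, the fibers of $\pi\colon S_\omega\to\PP^1$ are
irreducible, and $\pi^{-1}(U)=U\times\PP^1$ with coordinate $z$.
Pulling back to the cover shows that $\Sigma^2=-e$ and
$\Sigma\cdot F=1$, and that \eqref{eq:gauss} holds on $S_\omega$ with
$N=N_\omega$.

Fix a partition $\{1,\ldots,r\}=I_1\sqcup\cdots\sqcup I_s$ into
nonempty sets, and distinct points $x_1,\ldots,x_s\in U$. For each $k$,
blow up $|I_k|$ consecutive infinitely near points of the curve $z=1$,
starting at $(x_k,1)$. Call the resulting surface $Y_\omega$, and index
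the total exceptional classes $E_i$ over $x_k$ by $I_k$. The part of
$Y_\omega$ over $U$ is independent of $\omega$. We identify numerical
classes on all our surfaces through their coefficients in
$H,F,E_1,\ldots,E_r$.

Call an integral class $D=\alpha H+\beta F-\sum\mu_iE_i$
\emph{persistent} if it is the class of an effective divisor on every
$r$-fold iterated point blow-up of every complex surface $S(N)$, with
base of genus $g$ and $\deg N=e$.

\begin{lemma}\label{lem:specialize}
For every $\omega\in\QQ^g$, a persistent class is represented on
$Y_\omega$ by an effective $\QQ$-divisor that is integral over $U$.
\end{lemma}

\begin{proof}
Take $N$ as in Lemma~\ref{lem:weights}, and lift each $x_k$ to a
section of $\mathcal B$. Blow up $S(N)$ at $|I_k|$ consecutive points
of the curve $z=1$ over the $k$-th section. As $K$ is isomorphic to
$\CC$ as an abstract field, the persistent class
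$D=\alpha H+\beta F-\sum\mu_iE_i$ is effective on this surface. The
pushforward to $S(N)$ of an effective representative has the form
\[
C=\dv P+\alpha\Sigma+\pi^*A,\qquad
P=\sum_{j=0}^\alpha f_jz^j,\qquad\deg A=\beta.
\]
By \eqref{eq:gauss}, $\dv f_j-jN+A\geq0$ whenever $f_j\ne0$. Multiply
$P$ by a power of $t$ so that $\min_jw(f_j)=0$, and put
$P_0=\sum_{w(f_j)=0}\bar f_jz^j$. Applying $\spe$ and using
\eqref{eq:principal} and \eqref{eq:gauss}, we see that
\[
C_0=\dv P_0+\alpha\Sigma+\pi^*\spe(A)
\]
is an effective $\QQ$-divisor of class $\alpha H+\beta F$ on
$S_\omega$. It is integral over $U$.

To control the multiplicities, choose $n$ so that all the data are
defined over $\CC((t^{1/n}))$. Let $\mathcal U\subset\mathcal B_n$ be
the complement of $x_0$, of the nodes, and of the closure of the
support of $N$. It is smooth over the base, with special fiber $U$. The
closure $\mathcal C$ of $C$ in $\mathcal U\times\PP^1$ restricts to
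$C_0$ on $U\times\PP^1$. The $r$ blow-ups extend to successive blow-ups
along sections, with total exceptional divisors $\mathcal E_i$. The
special fiber of the resulting smooth family is the part of $Y_\omega$
over $U$, which is irreducible. The pullback of $\mathcal C$ minus
$\sum\mu_i\mathcal E_i$ is effective on the generic fiber and has
coefficient zero along the special fiber. It is therefore effective,
and so is its restriction to the special fiber. Thus the pullback of
$C_0$ minus $\sum\mu_iE_i$ is the required divisor.
\end{proof}

\subsection{The covering argument}
Throughout this subsection, $L=aH+bF-\sum m_iE_i$ is a rational class
with $m_i$ constant on each $I_k$ and
\begin{equation}\label{eq:strict}
0<m_i<a,\qquad b>ae,\qquad L^2>0.
\end{equation}
On every $Y_\omega$ it is big, because $L^2>0$ and $L\cdot F>0$. It has
degrees $b-ae$ and $b$ on $\Sigma$ and $\Sigma_0$. The fiber over $x_k$
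consists of a curve of degree $a-m_i$, a curve of degree $m_i$, where
$i\in I_k$, and $|I_k|-1$ curves of degree zero. All the other fibers
are irreducible.

Hence $L$ can be negative only on the strict transform $\Gamma_\omega$
of the closure of an irreducible curve $\Gamma\subset U\times\PP^1$
that dominates $U$ and differs from $z=0$ and $z=\infty$. Let
$\mathcal G$ be the set of these curves. For $\Gamma\in\mathcal G$, let
$\alpha_\Gamma$ be its degree over $U$.

\begin{lemma}\label{lem:regions}
For each $\Gamma\in\mathcal G$ there is a function
$\ell_\Gamma\colon\RR^g\to\RR$ such that:
\begin{enumerate}
\item $\ell_\Gamma(\omega)=L\cdot\Gamma_\omega$ for $\omega\in\QQ^g$;
\item $|\ell_\Gamma(\omega)-\ell_\Gamma(\omega')|
\leq2a\alpha_\Gamma\|\omega-\omega'\|$;
\item if $\ell_\Gamma(\omega)<0$ and $\ell_\Gamma(\omega')<0$, then
$\|\omega-\omega'\|<2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
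Write $\alpha=\alpha_\Gamma$, and let
$Q=\sum_{j=0}^\alpha q_jz^j\in\CC(\PP^1)[z]$ be the irreducible
equation of $\Gamma$, normalized by $q_0=1$. Put
\begin{equation}\label{eq:beta}
\beta(\omega)=\sum_{x\in\PP^1}\max_j
\bigl(jN_\omega(x)-\ord_xq_j\bigr).
\end{equation}
By \eqref{eq:gauss}, for rational $\omega$ the closure of $\Gamma$ in
$S_\omega$ has class $\alpha H+\beta(\omega)F$. The multiplicities
$\mu_i$ of $\Gamma$ at the $r$ centers do not depend on $\omega$. They
do not increase along each chain of centers, so intersecting with the
fiber gives $\mu_i\leq\alpha$. Define
\[
\ell_\Gamma(\omega)=a\beta(\omega)+(b-ae)\alpha-\sum m_i\mu_i.
\]
This satisfies (i). Assertion (ii) follows from
$|\beta(\omega)-\beta(\omega')|\leq\alpha\|N_\omega-N_{\omega'}\|$.

For (iii), consider the real divisor
$h_\omega=\alpha N_\omega-\dv q_\alpha$. The terms $j=0$ and $j=\alpha$
in \eqref{eq:beta} give
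$\beta(\omega)\geq\sum_x\max\{0,h_\omega(x)\}$. Since
$\deg h_\omega=\alpha e\geq0$, it follows that
$\|h_\omega\|\leq2\beta(\omega)$. If $\ell_\Gamma(\omega)<0$, then
$a\beta(\omega)<\sum m_i\mu_i\leq ra\alpha$, so
$\|h_\omega\|<2r\alpha$. For two such parameters,
\[
2\alpha\|\omega-\omega'\|=\|h_\omega-h_{\omega'}\|<4r\alpha.\qedhere
\]
\end{proof}

The next lemma is a standard consequence of the Zariski decomposition
\cite[Section~2.3.E]{Lazarsfeld}.

\begin{lemma}\label{lem:count}
Let $M$ be a big $\QQ$-divisor on a smooth projective surface $Z$. At
most $\rho(Z)-1$ irreducible curves $C$ satisfy $M\cdot C\leq0$.
\end{lemma}

\begin{proof}
Let $M=P+R$ be the Zariski decomposition, with $P$ nef and $P^2>0$, and
suppose $M\cdot C\leq0$. If $C$ is a component of $R$, then
$P\cdot C=0$. Otherwise $0\leq P\cdot C\leq M\cdot C\leq0$. All these
curves thus lie in $P^\perp$, which is negative definite of dimension
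$\rho(Z)-1$. A numerical relation among them can be written
$D\equiv D'$, with $D,D'$ effective and without common components. Then
$D^2=D\cdot D'\geq0$, so $D\equiv D'\equiv0$ and $D=D'=0$. The curves
are therefore linearly independent.
\end{proof}

We use Lebesgue's covering theorem in the following form: if finitely
many relatively open sets cover a $g$-dimensional cube and none of them
meets two opposite faces, then $g+1$ of them have a common point. See
\cite[Chapter~IV]{HurewiczWallman} for closed sets; the open case
follows by shrinking the cover.

\begin{proposition}\label{prop:cover}
If $s\leq g-1$, then $L\cdot D\geq0$ for every persistent class $D$.
\end{proposition}

\begin{proof}
Suppose $L\cdot D<0$, and put $\alpha=D\cdot F$. For $\omega\in\QQ^g$,
let $n_\Gamma$ be the coefficient of $\Gamma_\omega$ in the divisor
given by Lemma~\ref{lem:specialize}. The $n_\Gamma$ are nonnegative
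integers. Both $F$ and $L$ are nonnegative on the remaining components,
so
\[
\sum_{\Gamma\in\mathcal G}n_\Gamma\alpha_\Gamma\leq\alpha,\qquad
\sum_{\Gamma\in\mathcal G}n_\Gamma\ell_\Gamma(\omega)\leq L\cdot D.
\]
Thus $\alpha>0$, and some $\Gamma$ has $\alpha_\Gamma\leq\alpha$ and
$\ell_\Gamma(\omega)\leq(L\cdot D)/\alpha$. By
Lemma~\ref{lem:regions}(ii), $\ell_\Gamma$ is negative on the open ball
about $\omega$ of radius $|L\cdot D|/(2a\alpha^2)$. This radius is
independent of $\omega$. The open sets
\[
V_\Gamma=\{\omega\in\RR^g:\ell_\Gamma(\omega)<0\},
\qquad\Gamma\in\mathcal G,
\]
therefore cover $\RR^g$.

Finitely many of them cover $[0,2r]^g$, and by
Lemma~\ref{lem:regions}(iii) none meets two opposite faces. Lebesgue's
theorem gives $g+1$ distinct curves whose sets $V_\Gamma$ intersect.
The intersection is open, so it contains a point $\omega\in\QQ^g$.

Let $Z\to Y_\omega$ be the minimal resolution, with $h$ exceptional
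curves. Counting fiber components of $Z\to\PP^1$ gives
$\rho(Z)=2+r+h$. The pullback of $L$ is negative on $g+1$ curves. It
has degree zero on the $h$ exceptional curves, and on $r-s$ curves over
$x_1,\ldots,x_s$. Lemma~\ref{lem:count} now yields
\[
(g+1)+h+(r-s)\leq1+r+h,
\]
that is, $s\geq g$. This contradicts the hypothesis.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:nef}]
We first check that every effective integral class on $X_r$ is
persistent. The pairs $(B,N)$ of genus $g$ and degree $e$ all occur in
a family over an irreducible variety $T$. The $r$-fold iterated
blow-ups of the surfaces $S(N)$ are parametrized by a variety $T_r$,
smooth over $T$ with irreducible fibers. By properness of the relative
Hilbert scheme, the locus in $T_r$ where an integral numerical class
$D$ is effective is closed. If $D$ is not persistent, the complement of
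this locus is a nonempty open set, and so is its image in $T$. We take
$(B,N)$ in all these images, for all $r$ and all nonpersistent $D$.

Scaling the extension class that defines $S$ gives a family over
$\mathbb A^1$ with fiber $S(N)$ at the origin and $S$ elsewhere. A
class effective on all $r$-point blow-ups of $S$ is thus effective on
all $r$-fold iterated blow-ups of $S(N)$, and so is persistent. Each
nonpersistent class is consequently effective only on a proper closed
set of $r$-tuples in $S$. Very general points avoid these sets, as
required.

The conditions \eqref{eq:conditions} are necessary, since $E_i$,
$F-E_i$, and $H$ are effective and a nef class has nonnegative square.
Suppose that they hold. Forgetting the points with $m_i=0$, we may
assume that all $m_i$ are positive; if no point remains, then
$L=a(H+eF)+(b-ae)F$ is nef. Partition the indices according to the
value of $m_i$, so that $s\leq g-1$.

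Assume $L\cdot D<0$ for some curve $D$. Adding a small positive
multiple of $H+(e+1)F$ to $L$ gives a class satisfying
\eqref{eq:strict} that is still negative on $D$. These conditions are
open, so we may also take the class to be rational, keeping $m_i$
constant on each part. As $D$ is persistent, this contradicts
Proposition~\ref{prop:cover}. Hence $L$ is nef.

Finally, let $C\equiv\alpha H+\beta F-\sum\mu_iE_i$ be a negative curve
other than $\Sigma$ and the fiber components. Then $\alpha>0$,
$0\leq\mu_i\leq\alpha$, and $\beta\geq\alpha e$. The class
\[
L=C-\frac{C^2}{2\alpha}F
\]
satisfies \eqref{eq:conditions}, with $L^2=0$, but
$L\cdot C=C^2/2<0$. So the $\mu_i$ take at least $g$ distinct nonzero
values.
\end{proof}

\section{Proof of Theorem~\ref{thm:seshadri}}\label{sec:two}
We apply Theorem~\ref{thm:nef} first with one value of the
multiplicities, and then with two.

\begin{proof}[Proof of Theorem~\ref{thm:seshadri}]
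An ample class $A=aH+bF$ on $S$ has $a>0$ and $b>ae$. By
Theorem~\ref{thm:nef}, $A-c\sum E_i$ is nef exactly when
$0\leq c\leq a$ and $rc^2\leq A^2$. This proves (i).

For (ii), view the blow-up of $X_r$ at a very general point $x$ as
$X_{r+1}$. Suppose first that $r<e$. Let $A=aH+bF-\sum m_iE_i$ be ample
on $X_r$, so that $0<m_i<a$ and $b>ae$. The class $L=A-aE_{r+1}$ is
nonnegative on $\Sigma$ and on the fiber components, and has degree
zero on $F-E_{r+1}$. Any other irreducible curve
$C\equiv\alpha H+\beta F-\sum\mu_iE_i$ has $\beta\geq\alpha e$ and
$0\leq\mu_i\leq\alpha$, whence
\[
L\cdot C\geq a\beta-(r+1)a\alpha\geq0.
\]
Thus $\eps(A;x)=a$ is an integer.

Suppose now that $r\geq e$ and $g\geq3$. Fix an odd integer $a>2e+4$.
For integers $c\geq0$ put
\[
A_c=aH+(ae+c)F-(a-1)\sum_{i=1}^rE_i,\qquad
A_c^2=2ac+ea^2-r(a-1)^2.
\]
Let $c_0$ be the least positive integer with $A_{c_0}^2>0$. Since
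$A_0^2\leq e(2a-1)$, we have $A_{c_0}^2\leq2a(e+1)$. Both $A_{c_0}^2$
and $A_{c_0+1}^2$ therefore lie strictly between $0$ and $a^2$. They
differ by $2a\equiv2\pmod4$, so one of them is not a square. Let $A$ be
the corresponding class.

Choose an ample class $A'$ on $X_r$ with equal multiplicities. For
small $\delta>0$, the class $A-\delta A'$ satisfies
\eqref{eq:conditions} and is nef. Hence $A$ is ample. The class
$A-\sqrt{A^2}\,E_{r+1}$ also satisfies \eqref{eq:conditions}, and its
multiplicities take at most $2\leq g-1$ values. It is nef of square
zero, so $\eps(A;x)=\sqrt{A^2}$ is irrational.
\end{proof}

\section{Proof of Theorem~\ref{thm:elliptic}}\label{sec:three}
In this section $B$ is an elliptic curve. We construct negative curves
on a ruled surface of invariant zero, and transport them to $X_r$ by
elementary transformations.

\subsection{Curves invariant under an involution}
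The following lemma is essentially contained in Fuentes Garc\'ia's
computation for elliptic ruled surfaces \cite{Fuentes}. We give a
direct proof by the parity count that Bauer and Szemberg used on
abelian surfaces \cite[Appendix]{Bauer}.

\begin{lemma}\label{lem:parity}
Let $M$ be a divisor of degree zero on $B$ whose class is not torsion,
and let $p\in S(M)$ lie outside $\Sigma\cup\Sigma_0$. For every
$n\geq1$ there is an irreducible curve $C\subset S(M)$ with
multiplicity $\mu\geq2n+1$ at $p$ and $C^2<\mu^2$.
\end{lemma}

\begin{proof}
Take $o=\pi(p)$ as the origin of $B$. Up to linear equivalence,
$M=(y)-(-y)$ for some $y\ne o$. Rescale $z$ so that $p=(o,1)$. Put
$k=n(n+1)$ and
\[
V=\bigoplus_{j=-k}^kH^0\bigl(B,\OO_B((o)-jM)\bigr)\,z^j.
\]
Each summand has dimension one, and the summand with $j=0$ consists of
the constants. The involution $\iota(x,z)=(-x,1/z)$ exchanges the
summands indexed by $j$ and $-j$. Hence $\dim V^\iota=k+1$.

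Choose local analytic coordinates $\xi$ on $B$ and $\eta=\log z$ at
$p$, on which $\iota$ acts by $-1$. For nonzero $P\in V^\iota$, the
divisor
\[
D=\dv P+k(\Sigma+\Sigma_0)+\pi^*o
\]
is effective of class $2kH+F$. Its local equation $\xi P$ at $p$ is an
odd function of $(\xi,\eta)$. The number of monomials of odd degree
less than $2n+1$ is $2+4+\cdots+2n=k$. We can therefore choose $P$ so
that $D$ has multiplicity at least $2n+1$ at $p$.

The class $H$ is nef, and the only irreducible curves orthogonal to it
are $\Sigma$ and $\Sigma_0$. Indeed, any other such curve would have an
equation $\sum_{j=0}^\alpha q_jz^j$ with $q_0=1$ and $\alpha>0$, and
class $\alpha H$. As in \eqref{eq:beta}, this forces
$\alpha M-\dv q_\alpha\leq0$. That divisor has degree zero, so $M$
would be torsion.

Since $D\cdot H=1$, the divisor $D$ is the sum of one irreducible curve
$C\equiv\alpha H+F$, with $\alpha\leq2k$, and of multiples of $\Sigma$
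and $\Sigma_0$. The multiplicity $\mu$ of $C$ at $p$ equals that of
$D$, and
\[
C^2=2\alpha\leq4n(n+1)<(2n+1)^2\leq\mu^2.\qedhere
\]
\end{proof}

\subsection{The passage to positive invariant}
\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
An irreducible curve $C\equiv\alpha H+\beta F$ on $S$, other than
$\Sigma$ and the fibers, has $\alpha>0$ and $\beta\geq\alpha e$.
Therefore
\begin{equation}\label{eq:positive}
C^2=\alpha(2\beta-\alpha e)\geq e\alpha^2>0.
\end{equation}
Its multiplicities are at most $\alpha$, so for $r\leq e$ its strict
transform has nonnegative square. The conjecture holds in this range.

Let $r\geq e+1$. Since $H^1(B,N)=0$, we have $S\simeq S(N)$. Put
$M=N-\sum_{i=1}^e\pi(p_i)$. Its class has degree zero and is not
torsion, because the points are very general. In particular
$H^1(B,\OO_B(M))=0$, so the graph of some global section of $N$ passes
through $p_1,\ldots,p_e$. This graph is disjoint from $\Sigma$.

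On $X_e$, contract the strict transforms of the fibers through
$p_1,\ldots,p_e$. They do not meet the strict transform of the graph,
whose normal bundle is $\OO_B(M)$. The resulting ruled surface has two
disjoint sections and is isomorphic to $S(M)$. The very general point
$p_{e+1}$ maps to a point $p$ outside both sections, and the
contraction is an isomorphism near it.

Apply Lemma~\ref{lem:parity} at $p$. The strict transforms on $X_r$ of
the curves it provides are negative. There are infinitely many of them,
since their multiplicities at $p_{e+1}$ are unbounded. Their images in
$S$ are singular, so they are neither fibers nor $\Sigma$. They thus
dominate $B$ and are not rational, and their images have positive
square by \eqref{eq:positive}. None of the alternatives in the HJSS
conjecture applies to them.
\end{proof}

\end{document}
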